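\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\forces}{\Vdash}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Projective generic absoluteness by counting dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Improving a theorem of W.H.~Woodin, T.M.~Wilson proved that $\Col(\omega,2^{\kappa})$ forces two-step $\bfSigma^1_{n+3}$ generic absoluteness when $\kappa$ is the largest of $n$ strong cardinals. We give a short, self-contained proof that needs no towers of measures, semiscales, or sharps.
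\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Wilson on strong cardinals and generic absoluteness. Recall that \emph{two-step $\bfSigma^1_m$ generic absoluteness} is the following statement: whenever $W$ is a generic extension of $V$ and $W'$ is a generic extension of $W$, the models $W$ and $W'$ satisfy the same $\Sigma^1_m$ formulas with real parameters from $W$.

For $m=2$ this follows from Shoenfield's theorem. For $m=3$ it holds if every set has a sharp, by an argument that goes back to Martin and Solovay \cite{MarSol}. Each further level costs one strong cardinal. Starting from strong cardinals $\kappa_1<\cdots<\kappa_n$, Woodin obtained the case $m=n+3$ by collapsing $2^{2^{\kappa_n}}$ (see Steel \cite[Corollary 4.7]{Steel}), and Hauser \cite{Hauser} proved the matching lower bound on consistency strength. Wilson \cite[Theorem 1.1]{Wilson} removed one exponential from Woodin's collapse, and this is the result we prove.

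\begin{theorem}[Wilson]\label{thm:main}
If $n\ge 1$, the cardinals $\kappa_1<\cdots<\kappa_n$ are strong, and $G$ is generic over $V$ for $\Col(\omega,2^{\kappa_n})$, then two-step $\bfSigma^1_{n+3}$ generic absoluteness holds in $V[G]$.
\end{theorem}

As in the earlier proofs, the task is to turn a tree for a set of reals into a tree for its complement. Woodin does so by applying the Martin--Solovay construction to a system of measures. Wilson defines a family of norms in a further generic extension, proves a convergence property for it, thins it out to a semiscale, and uses the homogeneity of the collapse to bring the tree of that semiscale back to $V[G]$. Here the new tree is written down directly. Its branches are descending sequences of forcing conditions that decide a real together with ordinal ranks witnessing that the real is not in the projection of the old tree. The strong cardinal shows that only $2^\kappa$ dense sets have to be met to decide all of these ranks, however large the old tree is.

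\begin{remark}
Wilson supplements Theorem \ref{thm:main} with two results that rely on core model theory: collapsing $\kappa_n$ need not suffice, and for $n=1$ collapsing $\kappa_1^+$ does suffice. We do not reprove these, but see Remark \ref{rem:sharper}.
\end{remark}

Section \ref{sec:trees} fixes notation, and Section \ref{sec:main} proves the theorem by induction. The base of the induction is the classical Martin--Solovay representation of $\Pi^1_2$ sets. It could simply be quoted, as it is in \cite{Wilson}, but Section \ref{sec:base} derives it in a few lines by the same method.

\section{Tree representations of projective formulas}\label{sec:trees}

Everything in this section is standard. A \emph{real} is an element of $\omega^\omega$. A \emph{tree} is a nonempty tree on $\omega\times X$ for some set $X$, and we write its nodes as pairs $(s,u)$ of finite sequences of equal length. For a tree $T$ and a real $x$, let
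\[T_x=\{(s,u)\in T : s\subset x\}.\]
The projection $p[T]$ is the set of reals $x$ for which $T_x$ is illfounded. If $T_x$ is wellfounded and $t\in T_x$, then $\rank(T,x,t)$ denotes the rank of $t$ in $T_x$. In all other cases we put $\rank(T,x,t)=0$. These ranks, and membership in $p[T]$, are absolute between transitive models of ZFC containing $T$ and $x$.

Let $\lambda$ be an uncountable cardinal. A \emph{$\lambda$-small extension} is a generic extension, possibly trivial, by a poset of size less than $\lambda$. A $\lambda$-small extension of a $\lambda$-small extension of $V$ is itself a $\lambda$-small extension of $V$. A \emph{$\lambda$-small pair} is a pair $(\PP,\dot x)\in V_\lambda$ consisting of a poset $\PP$ of size less than $\lambda$ and a $\PP$-name $\dot x$ for a real. Using posets on ordinals and nice names, one sees that for each real $x$ in a $\lambda$-small extension $W$ there are a $\lambda$-small pair $(\PP,\dot x)$ and a $V$-generic filter $K\subset\PP$ with $W=V[K]$ and $x=\dot x^K$.

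An elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, is \emph{$\lambda$-strong} if $j(\kappa)>\lambda$ and $V_\lambda\subset M$. The cardinal $\kappa$ is \emph{strong} if such embeddings exist for all $\lambda$.

Below, $\varphi$ and $\psi$ are projective formulas without parameters, and tuples of reals are coded by single reals in the usual way.

\begin{definition}
A tree $T$ \emph{represents $\varphi$ below $\lambda$} if every $\lambda$-small extension satisfies $p[T]=\{x\in\omega^\omega:\varphi(x)\}$. The formula $\varphi$ is \emph{representable} if for arbitrarily large $\lambda$ some tree represents it below $\lambda$.
\end{definition}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\psi(x,y)$ is representable, then so is $\exists y\,\psi(x,y)$.
\item If all $\Sigma^1_m$ formulas are representable, then two-step $\bfSigma^1_m$ generic absoluteness holds.
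\item If $T$ represents $\varphi$ below $\kappa$ and $j:V\to M$ is a $\lambda$-strong embedding with critical point $\kappa$, then in $V$ the tree $j(T)$ represents $\varphi$ below $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), move the digits of $y$ into the second coordinate of the tree.

For (2), let $W\subset W'$ be successive generic extensions and let $\varphi$ be $\Sigma^1_m$. Take a tree $T$ representing $\varphi$ below some $\lambda$ for which both extensions are $\lambda$-small. For a real $x\in W$, each of the two models satisfies $\varphi(x)$ exactly when $T_x$ is illfounded.

For (3), let $K$ be $V$-generic for a poset on an ordinal less than $\lambda$. By elementarity, $M[K]$ satisfies $p[j(T)]=\{x:\varphi(x)\}$. All nice names for reals lie in $V_\lambda\subset M$, so $V[K]$ has no reals beyond those of $M[K]$ and satisfies the same equation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

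We climb the projective hierarchy by Woodin's induction (see \cite[Section 4]{Steel}). The next two lemmas provide its step and its base.

\begin{lemma}\label{lem:step}
If $\kappa$ is strong, $\varphi$ is representable, and $G$ is generic over $V$ for $\Col(\omega,2^\kappa)$, then $\neg\varphi$ is representable in $V[G]$.
\end{lemma}

\begin{lemma}[essentially Martin--Solovay \cite{MarSol}]\label{lem:base}
If there is a strong cardinal, then all $\Pi^1_2$ formulas are representable.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} from the lemmas]
The poset $\Col(\omega,2^{\kappa_n})$ is forcing equivalent to the product of the posets $\Col(\omega,2^{\kappa_i})$ for $1\le i\le n$. Write $V[G]=V[G_1]\cdots[G_n]$ accordingly, and put $W_0=V$ and $W_i=V[G_1]\cdots[G_i]$. For $i<n$ the model $W_i$ is a $\kappa_{i+1}$-small extension of $V$. Hence it has the same value of $2^{\kappa_{i+1}}$, and $\kappa_{i+1}$ remains strong in it by the Levy--Solovay argument \cite{LevSol}.

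By Lemmas \ref{lem:base} and \ref{lem:basic}(1), all $\Sigma^1_3$ formulas are representable in $W_0$. If $i<n$ and all $\Sigma^1_{i+3}$ formulas are representable in $W_i$, then by Lemma \ref{lem:step} all $\Pi^1_{i+3}$ formulas are representable in $W_{i+1}$, and by Lemma \ref{lem:basic}(1) so are all $\Sigma^1_{i+4}$ formulas. Thus all $\Sigma^1_{n+3}$ formulas are representable in $W_n=V[G]$, and Lemma \ref{lem:basic}(2) gives the theorem.
\end{proof}

Both lemmas come from one construction. If $\rho$ is a $\PP$-name for an ordinal, let $D(\rho)$ be the dense open set of conditions in $\PP$ that decide the value of $\rho$.

\begin{definition}
Let $T$ be a tree and let $\dot x$ be a $\PP$-name for a real. A \emph{ranking of $T$ along $\dot x$} is a family $(\rho_t:t\in T)$ of $\PP$-names for ordinals such that, whenever $t'$ properly extends $t$ in $T$,
\[\forces_\PP\ (t'\in T_{\dot x}\ \rightarrow\ \rho_{t'}<\rho_t).\]
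The \emph{width} of the ranking is the cardinality of the set $\{D(\rho_t):t\in T\}$.
\end{definition}

\begin{lemma}\label{lem:complement}
Let $T$ be a tree and let $\eta<\lambda$ be infinite cardinals. Assume that for every $\lambda$-small pair $(\PP,\dot x)$ with $\forces_\PP\dot x\notin p[T]$ there is a ranking of $T$ along $\dot x$ of width at most $\eta$. Let $V[G]$ be a $\lambda$-small extension in which $\eta$ is countable. Then $V[G]$ contains a tree $S$ such that $p[S]=\omega^\omega\setminus p[T]$ in every $\lambda$-small extension of $V[G]$.
\end{lemma}

\begin{proof}
Throughout the proof, $\forces$ refers to forcing over $V$. Let $I$ be the set of $\lambda$-small pairs $(\PP,\dot x)$ of $V$ such that $\forces_\PP\dot x\notin p[T]$. For each such pair, fix a ranking $(\rho_t:t\in T)\in V$ of width at most $\eta$. In $V[G]$, list the sets $D(\rho_t)$ as $D_0,D_1,\ldots$, allowing repetitions, and let $S_{\PP,\dot x}$ be the tree of all $(s,(q_0,\ldots,q_{|s|-1}))$ such that
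\[q_0\ge q_1\ge\cdots\ge q_{|s|-1}\quad\text{and, for all $k<|s|$,}\quad q_k\in D_k\ \text{ and }\ q_k\forces\dot x(k)=s(k).\]
Tag the conditions occurring in $S_{\PP,\dot x}$ with the pair $(\PP,\dot x)$, and let $S$ be the union of the tagged trees. In any extension, $p[S]$ is the union of the sets $p[S_{\PP,\dot x}]$ for $(\PP,\dot x)\in I$.

Let $x$ be a real in a $\lambda$-small extension $W$ of $V[G]$, and suppose first that $x\notin p[T]$. Write $W=V[K]$ and $x=\dot x^K$, where $(\PP,\dot x)$ is a $\lambda$-small pair of $V$ and $K\subset\PP$ is $V$-generic. By restricting $\PP$ below a condition in $K$ that forces $\dot x\notin p[T]$, we may assume that $(\PP,\dot x)\in I$. Each $D_k$ is a dense open set lying in $V$, so in $W$ we can choose a descending sequence of conditions $q_k\in K\cap D_k$ with $q_k\forces\dot x(k)=x(k)$. Hence $x\in p[S]$.

Suppose conversely that $x\in p[S]$, and let $(q_k:k<\omega)$ witness that $x\in p[S_{\PP,\dot x}]$. This sequence meets every $D(\rho_t)$. So for each $t\in T$ there is an ordinal $\alpha_t$ such that $q_k\forces\rho_t=\alpha_t$ for all large $k$. If $t'\in T_x$ properly extends $t$, then for large $k$ the condition $q_k$ also forces $t'\in T_{\dot x}$, and therefore $\alpha_{t'}<\alpha_t$. Hence $T_x$ is wellfounded and $x\notin p[T]$.
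\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\lambda>2^\kappa$ be a cardinal, let $T$ represent $\varphi$ below $\lambda$, and let $j:V\to M$ be a $\lambda$-strong embedding with critical point $\kappa$. It is enough to verify the hypothesis of Lemma \ref{lem:complement} with $\eta=2^\kappa$, since the resulting tree $S$ represents $\neg\varphi$ below $\lambda$ in $V[G]$.

For each $t\in T$, define a function $d_t$ on the set of $\kappa$-small pairs by
\[d_t(\PP,\dot x)=\{q\in\PP : q\text{ decides the value of }\rank(T,\dot x,t)\}.\]
Each $d_t$ is a subset of $V_\kappa$, so there are at most $2^\kappa$ distinct functions $d_t$.

Now let $(\PP,\dot x)$ be a $\lambda$-small pair with $\forces_\PP\dot x\notin p[T]$. By Lemma \ref{lem:basic}(3) the tree $j(T)$ also represents $\varphi$ below $\lambda$, so $\forces_\PP\dot x\notin p[j(T)]$. For $t\in T$, let $\rho_t$ be a name for
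\[\rank(j(T),\dot x,j(t)).\]
The map $t\mapsto j(t)$ from $T$ to $j(T)$ fixes first coordinates and preserves proper extension, so these names form a ranking of $T$ along $\dot x$.

In $M$ the pair $(\PP,\dot x)$ is $j(\kappa)$-small. By elementarity, $j(d_t)(\PP,\dot x)$ is the set of conditions that decide $\rank(j(T),\dot x,j(t))$ over $M$. Deciding this rank over $M$ is the same as deciding it over $V$, because $M$ contains every subset of $\PP$ and ranks are absolute. Therefore
\[D(\rho_t)=j(d_t)(\PP,\dot x).\]
The right-hand side depends on $t$ only through $d_t$, so the ranking has width at most $2^\kappa$.
\end{proof}

\begin{remark}
The passage from $T$ to $j(T)$ is Woodin's. The ideas of using the ranks of the nodes $j(t)$, and of sorting nodes according to associated subsets of $V_\kappa$, are Wilson's \cite[Section 3]{Wilson}; see also \cite[Lemma 3.1]{WilsonUB}. In his argument those subsets code the prewellorderings from which the semiscale is made. Trees of conditions meeting countably many dense sets go back to the characterization of universally Baire sets by Feng, Magidor, and Woodin \cite[Section 2]{FMW}; compare also \cite[Lemma 4.1]{Steel}. The simplification here comes from counting the dense sets that decide the ranks, which makes such a tree available at once.
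\end{remark}

\begin{remark}\label{rem:sharper}
If $T$ is a tree on $\omega\times\Ord$, then every $d_t$ belongs to $L(T,V_\kappa)$. For the given $T$ and $\lambda$, the proof therefore works with $\eta=|V_{\kappa+1}\cap L(T,V_\kappa)|$ in place of $2^\kappa$. This is the cardinal that Wilson bounds by $\kappa^+$ in the core model argument of \cite[Section 4]{Wilson}, where $T$ is the image of a Martin--Solovay tree under a strongness embedding.
\end{remark}

\section{Proof of Lemma \ref{lem:base}}\label{sec:base}

Following Martin and Solovay, we move the nodes of the Shoenfield tree onto indiscernibles. We use Rowbottom's theorem \cite[Theorem 7.17]{Kanamori}: if $\kappa$ is measurable and $c$ is a function on $[\kappa]^{<\omega}$ with fewer than $\kappa$ values, then there is a set $H\subset\kappa$ of size $\kappa$ such that $c$ is constant on $[H]^k$ for each $k<\omega$.

Let $\kappa$ be strong and let $\varphi$ be $\Sigma^1_2$. The normal form for $\Pi^1_1$ formulas (see \cite[Section 13]{Kanamori}) assigns to all $s,r\in\omega^k$ a linear order $<_{s,r}$ of $k$, growing as $s$ and $r$ are extended, so that in every generic extension
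\[\varphi(x)\iff\exists y\in\omega^\omega\ \Bigl(\,\bigcup_{k<\omega}<_{x\restriction k,\,y\restriction k}\text{ is a wellorder}\Bigr).\]
The Shoenfield tree $T$ on $\omega\times(\omega\times\kappa)$ consists of the triples $(s,r,u)$ such that $u$ is an order-preserving map from $(|s|,<_{s,r})$ into $\kappa$. It represents $\varphi$ below $\kappa$, because $\kappa$ is uncountable in every $\kappa$-small extension. For $s,r\in\omega^k$ and $a\in[\kappa]^k$, let $t(s,r,a)$ be the unique node $(s,r,u)\in T$ such that $u$ has range $a$.

Let $(\PP,\dot x)$ be a $\kappa$-small pair with $\forces_\PP\dot x\notin p[T]$. For $a\in[\kappa]^k$, let $c(a)$ be the function on $\omega^k\times\omega^k$ given by
\[c(a)(s,r)=\{q\in\PP : q\text{ decides the value of }\rank(T,\dot x,t(s,r,a))\}.\]
Then $c$ has at most $2^{|\PP|+\aleph_0}<\kappa$ values. Take $H$ as in Rowbottom's theorem, and let $e:\kappa\to H$ be its increasing enumeration. For $t=(s,r,u)\in T$, let $\rho_t$ be a name for $\rank(T,\dot x,(s,r,e\circ u))$. The map $(s,r,u)\mapsto(s,r,e\circ u)$ sends $T$ into $T$, fixes first coordinates, and preserves proper extension, so these names form a ranking of $T$ along $\dot x$. By the choice of $H$, the set $D(\rho_t)$ depends only on $(s,r)$, so the width is countable.

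Lemma \ref{lem:complement}, applied with $\eta=\omega$, $\lambda=\kappa$, and $V[G]=V$, now gives a tree in $V$ that represents $\neg\varphi$ below $\kappa$. Since $\kappa$ is strong, $\neg\varphi$ is representable by Lemma \ref{lem:basic}(3). \qed

\end{document}
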